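\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of clustering for the two-state Axelrod model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, neighbors copy one another's cultural features at a rate that grows with
their similarity, and stop communicating when they have nothing in common. Lanchier and
Schweinsberg proved that the model on $\Z$ clusters when there are two states per feature and
any number $F \geq 2$ of features. We give a short proof of their theorem. A zero-one law shows
that every individual changes culture infinitely often, and a telescoping sum of two-point
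correlations then shows that the density of disagreements tends to zero.
\end{abstract}

\section{Introduction}

The voter model on $\Z$ approaches consensus because the boundaries between opinions never stop
moving, and so eventually meet. Axelrod \cite{axelrod} proposed a model of cultural exchange in
which this mechanism can fail: individuals who are too different do not interact, so a boundary
may come to rest. The question is then whether such boundaries survive.

In the one-dimensional model, each vertex $x \in \Z$ carries a culture
$\eta(x) = (\eta(x,1), \ldots, \eta(x,F))$ made of $F$ features, each with $q$ possible states.
At rate one, each vertex picks one of its two neighbors at random. If the two disagree on
$j \geq 1$ features then, with probability $1 - j/F$, the vertex copies from that neighbor one of
these $j$ features, chosen uniformly. Write $H(x,y)$ for the number of features on which $x$ and
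$y$ disagree, and $\eta^{x,y,i}$ for the configuration after $x$ has copied feature $i$ from $y$.
The generator acts on functions of finitely many vertices by
$$ Lf(\eta) = \sum_{|x-y|=1} \ \sum_{i=1}^F \ c(H(x,y)) \, [f(\eta^{x,y,i}) - f(\eta)],
   \qquad c(j) = \frac{F-j}{2Fj} \ \ (j \geq 1), \quad c(0) = 0. $$
As usual we assume $F \geq 2$, since nothing moves when $F = 1$. The model \emph{clusters} if
$$ \lim_{t \to \infty} P(\eta_t(x,i) = \eta_t(y,i)) = 1
   \quad \text{for all } x, y \in \Z \text{ and } 1 \leq i \leq F. $$

For independent uniform initial cultures, the simulations of Vilone, Vespignani and Castellano
\cite{vvc} point to clustering when $F > q$ and to lasting diversity when $F < q$. Lanchier and
Scarlatos \cite{fixation} confirmed the second prediction in part of its range. Clustering was
established by Lanchier \cite{lanchier} for $F = q = 2$, and then by Lanchier and Schweinsberg
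\cite{ls} for $q = 2$ and all $F$. This last result is the one we reprove.

\begin{theorem}[Lanchier and Schweinsberg]
\label{thm}
Let $q = 2$ and $F \geq 2$, and let the initial cultures be independent and uniform over the
$2^F$ possibilities. Then the Axelrod model on $\Z$ clusters.
\end{theorem}

The hard step in \cite{ls} is to show that no boundary stays at rest forever. It is handled by an
inductive construction, adapted from Adelman \cite{adelman}, which at each stage finds a distant
mirror image of the region explored so far and compares the process with one on a half-line.
Three further lemmas deal with the densities of moving and resting boundaries. The later account
in \cite[Section~3]{deffuant} follows the same route, and we know of no other proof for
general~$F$.

We replace the construction by the following observation. If one vertex settles on a final
culture, then every vertex settles on that culture or its opposite. The whole line has then
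chosen a value for the product of the first two features, which ergodicity and symmetry forbid.
The density estimates, in turn, all come from one computation with the generator.

Several ideas are borrowed. The particles of Section~\ref{sec:particles}, and the fact that
releasing a frozen edge costs an annihilation, are from \cite{ls}. The product of two features
is the vertex form of the parity used there, and for $F = 2$ it is the identification of opposite
cultures made in \cite{lanchier}. Playing ergodicity against a spin-flip symmetry is how Nanda,
Newman and Stein \cite{nns} rule out fixation in zero-temperature Ising dynamics. Generator
computations with sums over pairs of vertices have been used for voter model interfaces, for
instance by Sturm and Swart \cite{ss}. No result of these papers is needed below. Apart from the
standard construction of the process, we use only the ergodicity of i.i.d.\ sequences and
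L\'evy's form of the Borel--Cantelli lemma.

\section{Disagreements as particles}
\label{sec:particles}

From now on the two states are $-1$ and $+1$. As in \cite{ls}, an edge carries a
\emph{particle at level $i$} if its endpoints disagree on feature $i$. An edge with $j$ particles
is \emph{active} if $0 < j < F$ and \emph{frozen} if $j = F$. Thus the endpoints of an edge that
is not active have equal or opposite cultures. Nothing is copied across a frozen edge, whereas
\begin{equation}
\label{eq:rate}
  c(j) \geq \frac{1}{2F^2} \quad \text{for } 0 < j < F.
\end{equation}
When a vertex changes, one coordinate of its culture is reversed, so the number of particles on
each of its two edges changes by exactly one. If the vertex disagreed with both neighbors on that
feature, two particles disappear, and we call the change an \emph{annihilation}.

Both the rates and the initial distribution are preserved by translations and reflections of
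$\Z$, by permutations of the features, and by reversing the sign of the first feature at all
vertices at once. The law of the process therefore has these symmetries too.

\section{Showing that no individual settles}
\label{sec:flux}

Say that vertex $x$ \emph{settles} if its culture changes only finitely many times, and in that
case write $\eta_\infty(x)$ for its final culture. This section proves the following.

\begin{proposition}
\label{prop}
Almost surely, no vertex settles.
\end{proposition}

We use the graphical construction of Harris \cite{harris}. Attach to the vertices independent
rate one Poisson clocks. Each ring carries independent uniform marks, which determine the
neighbor picked, whether a feature is copied, and which one. For every $t$, the vertices whose
clocks have not rung by time $t$ almost surely cut $\Z$ into finite intervals, inside which the
updates can be performed in order. This makes the trajectory a measurable function, commuting
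with translations, of the i.i.d.\ sequence
$$ (\eta_0(x), \ \text{marked clock at } x), \qquad x \in \Z. $$
Since i.i.d.\ sequences are ergodic, every translation invariant event about the trajectory has
probability zero or one.

\begin{lemma}
\label{lem:spread}
Let $x$ and $y$ be neighbors. Almost surely, if $x$ settles, then $y$ settles and
$\eta_\infty(y) = \pm \eta_\infty(x)$.
\end{lemma}

\begin{proof}
Let $T_1 < T_2 < \cdots$ be the times at which the clock at $x$ or the clock at $y$ rings. The two
cultures are constant between these times. Let $\mathcal G_k$ be the history of the whole
construction up to time $T_k$, and let $A_k \in \mathcal G_k$ be the event that $x$ changes at time
$T_k$. Given $\mathcal G_k$, with probability $1/4$ the next ring is at $x$ and picks $y$. Hence
$$ P(A_{k+1} \mid \mathcal G_k) \ \geq \ \frac{1}{4F} \,
   \ind\{\text{the edge between $x$ and $y$ is active at time } T_k\}. $$
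By L\'evy's Borel--Cantelli lemma \cite[Section~12.15]{williams}, the sum
$\sum_k P(A_{k+1} \mid \mathcal G_k)$ is almost surely finite on the event that only finitely many
$A_k$ occur. So, if $x$ settles, then from some time on the edge always carries $0$ or $F$
particles. A later change at $y$ would alter this number by exactly one, which is impossible
because $F \geq 2$. Thus $y$ settles, on a culture equal or opposite to that of $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The product of the first two features is the same for a culture and for its opposite. By
Lemma~\ref{lem:spread} and induction in both directions, if some vertex settles then almost surely
one of the two events
$$ S_\pm = \Big\{ \lim_{t \to \infty} \eta_t(x,1) \, \eta_t(x,2) = \pm 1
   \ \text{ for all } x \in \Z \Big\} $$
occurs. These events are disjoint, and reversing the first feature exchanges them, so
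$P(S_+) = P(S_-) \leq 1/2$. They are also translation invariant, so both have probability zero.
\end{proof}

\section{Vanishing of the particle density}
\label{sec:density}

Let $s_x = \eta(x,1)$ and $c_x = c(H(x,x+1))$, viewed as functions of the configuration, and write
$P_t$ and $E_t$ for probability and expectation under the law of $\eta_t$. Set
$$ \rho(t) = P_t(s_0 \neq s_1) \qquad \text{and} \qquad
   \phi(t) = P_t(\text{the edge $(0,1)$ is frozen}). $$
By symmetry and a union bound, $P(\eta_t(x,i) \neq \eta_t(y,i)) \leq |x-y| \, \rho(t)$. To prove
Theorem~\ref{thm} it is therefore enough to show that $\rho(t) \to 0$, and this is immediate from
Lemmas~\ref{lem:active} and \ref{lem:frozen} below. Both rest on an estimate for
$$ a_n(t) = E_t(c_n \ind_{D_n}), \qquad \text{where} \quad
   D_n = \{s_n \neq s_0 \text{ and } s_n \neq s_{n+1}\}, \quad n \geq 1. $$

\begin{lemma}
\label{lem:sum}
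The function $\rho$ is nonincreasing, and $\int_0^\infty a_n(t) \, dt < \infty$ for every
$n \geq 1$.
\end{lemma}

\begin{proof}
Put $J_x = c_x (s_{x+1} - s_x)$, so that $L s_x = J_x - J_{x-1}$. Only one vertex changes at a
time, so $L(s_0 s_k) = s_0 \, L s_k + s_k \, L s_0$ for $k \geq 1$. The reflection
$x \mapsto k - x$ exchanges these two terms, and the forward equation
$\frac{d}{dt} E_t f = E_t(Lf)$ gives
$$ \frac{d}{dt} \, E_t(s_0 s_k) = 2 \, E_t\big(s_0 (J_k - J_{k-1})\big). $$
The sum over $k = 1, \ldots, n$ telescopes, and $E_t(s_0 J_0) = E_t(s_n J_n)$ by translation
invariance. Hence
\begin{equation}
\label{eq:sum}
  \frac{d}{dt} \sum_{k=1}^n E_t(s_0 s_k)
  \ = \ 2 \, E_t\big(c_n (s_0 - s_n)(s_{n+1} - s_n)\big) \ = \ 8 \, a_n(t),
\end{equation}
because $(s_0 - s_n)(s_{n+1} - s_n) = 4 \cdot \ind_{D_n}$. The sum being differentiated stays in
$[-n,n]$, so $a_n$ is integrable. Since $E_t(s_0 s_1) = 1 - 2\rho(t)$, the case $n = 1$ reads
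$\rho' = -4 a_1 \leq 0$.
\end{proof}

The next lemma says that active edges alone cannot sustain a positive density of particles.

\begin{lemma}
\label{lem:active}
We have $\lim_{t \to \infty} \rho(t) \leq 2 \limsup_{t \to \infty} \phi(t)$.
\end{lemma}

\begin{proof}
Fix $N \geq 1$ and consider the particles at level one between vertices $0$ and $N+1$. If two
successive ones lie on the edges $(m,m+1)$ and $(n,n+1)$, with $m < n$, then
$s_n = s_{m+1} \neq s_m$. So $s_m$ or $s_n$ differs from $s_0$, and the corresponding event $D_m$ or
$D_n$ occurs. Grouping the particles into successive pairs, with at most one left over, we get
$$ \sum_{n=0}^N \ind\{s_n \neq s_{n+1}\} \ \leq \ 1 + 2 \sum_{n=1}^N \ind_{D_n}. $$
On $D_n$ the edge $(n,n+1)$ is frozen or active, so $P_t(D_n) \leq \phi(t) + 2F^2 a_n(t)$ by
\eqref{eq:rate}. Taking expectations,
$$ (N+1) \, \rho(t) \ \leq \ 1 + 2N \phi(t) + 4F^2 \sum_{n=1}^N a_n(t). $$
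By Lemma~\ref{lem:sum}, $\rho$ has a limit, and the last sum is integrable, so it tends to zero
along some sequence of times going to infinity. Therefore
$\lim \rho \leq 1/(N+1) + 2 \limsup \phi$. Now let $N \to \infty$.
\end{proof}

\begin{lemma}
\label{lem:frozen}
We have $\lim_{t \to \infty} \phi(t) = 0$.
\end{lemma}

\begin{proof}
Suppose the edge $(0,1)$ is frozen at time $t$. By Proposition~\ref{prop}, there is almost surely
a first time after $t$ at which one of its endpoints changes. The edge is frozen until then, so
this change is an annihilation in which $1$ copies $2$ or $0$ copies $-1$. Counting the $F$
levels, there are $2F$ kinds of such annihilations, and by symmetry each kind has the same
expected number of occurrences after time $t$. Those at level one in which $1$ copies $2$ occur at
rate $c_1 \ind_{D_1}$. Thus
$$ \phi(t) \ \leq \ 2F \int_t^\infty a_1(u) \, du, $$
which tends to zero by Lemma~\ref{lem:sum}.
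\end{proof}

This completes the proof of Theorem~\ref{thm}.

\begin{remark}
Only Section~\ref{sec:flux} really needs $q = 2$. For general $q$, code the states by an
orthonormal basis of $\mathbb R^q$ and read products as inner products. Then
$(s_0 - s_n) \cdot (s_{n+1} - s_n) \geq \ind_{D_n}$, so the derivative in \eqref{eq:sum} is at least
$2 a_n(t)$. As $\rho(t) = 1 - E_t(s_0 \cdot s_1)$, Lemma~\ref{lem:sum} still holds. The proofs of
Lemmas~\ref{lem:active} and \ref{lem:frozen} are unchanged, given the conclusion of
Proposition~\ref{prop}, if ``annihilation'' is read as any change of a feature on which the
vertex disagreed with both neighbors. So for every $q$, starting from independent uniform
cultures, the model clusters whenever almost surely no vertex settles. This gives the implication
from fluctuation to clustering conjectured in \cite[Section~1]{fixation}.
\end{remark}

\end{document}
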